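\documentclass{article}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumitem, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Cent}{\mathrm{Z}}

\title{Smallest Mumford-Tate Groups of Simple Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how small the Mumford-Tate group of a simple complex abelian variety of dimension $g$ can be. For CM abelian varieties this is the minimal rank problem of Ribet and Dodson. Let $P$ and $p$ be the largest and the smallest prime factor of $g$. The main result is that, outside a set of integers $g$ of density zero, the least dimension of the Mumford-Tate group is asymptotic to $2P$ if $\gcd(g,P-1)>1$, and to $(p-1)P$ otherwise. The upper bound comes from explicit CM-types on metabelian fields. The lower bound holds for the rank of the Mumford-Tate group of every simple abelian variety. Its proof studies Galois stable spaces of cocharacters and depends on the classification of finite simple groups.
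\end{abstract}

\tableofcontents

\section{Introduction}
The Mumford-Tate group $\MT(A)$ of a complex abelian variety $A$ controls the Hodge classes on the powers of $A$: the smaller the group, the more Hodge classes there are. In any dimension it can be made very small by taking a power of a CM elliptic curve. If $A$ is required to be simple, then its size is constrained by the arithmetic of the integer $\dim A$.

To state the problem precisely, we introduce two numbers. The first one is the invariant studied by Dodson in \cite{dodson87}.

\begin{definition}
Let $B(g)$ be the least dimension of $\MT(A)$ among simple CM abelian varieties $A$ of dimension $g$. Let $b(g)$ be the least rank of $\MT(A)$ among all simple complex abelian varieties $A$ of dimension $g$.
\end{definition}

Thus $B(g)$ is the least rank of a primitive CM-type on a CM-field of degree $2g$. By \cite{ribet80}, it is also the least growth exponent of the degrees of the division fields of a simple CM abelian variety of dimension $g$. The least dimension of $\MT(A)$ among all simple $A$ of dimension $g$ lies between $b(g)$ and $B(g)$.

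\begin{question}[Ribet \cite{ribet80}, Dodson \cite{dodson87}]\label{mainquestion}
How large is $B(g)$?
\end{question}

We answer this question asymptotically for almost all $g$. Denote by $P(g)$ and $p(g)$ the largest and the smallest prime factor of $g$, and put
$$c(g):=\begin{cases}2 & \text{if }\gcd(g,P(g)-1)>1,\\ p(g)-1 & \text{otherwise.}\end{cases}$$

\begin{theorem}[=Theorem \ref{mainthm}]\label{introthm}
For all $g$ outside a set of natural density zero, we have
$$c(g)\,(P(g)-1)+1\ \leq\ b(g)\ \leq\ B(g)\ \leq\ \bigl(c(g)+e^{-\sqrt{\log g}}\bigr)P(g).$$
In particular $b(g)\sim B(g)\sim c(g)P(g)$ along a set of density one.
\end{theorem}

\begin{corollary}[=Corollary \ref{dickman}]
For every real $u\geq 1$, the set of $g$ with $B(g)\leq g^{1/u}$ has natural density $\rho(u)$, where $\rho$ is the Dickman function.
\end{corollary}

The earlier results on Question \ref{mainquestion} are the following. Ribet proved in \cite{ribet80} that $B(g)\geq 2+\log_2 g$. Orr \cite{orr} extended this to the rank of $\MT(A)$ for simple $A$ with commutative endomorphism algebra. For $g$ prime one has $B(g)=g+1$, by work of Tankeev, Ribet and Yanai \cite{tankeev,ribet83,yanai}. The bound $B(g)\geq q+1$ for every odd prime $q\mid g$ can be found in \cite{dodson87}. Mai \cite{mai} gave lower bounds in terms of a given Galois group. In the other direction, Dodson \cite{dodson84,dodson87} constructed degenerate CM-types in composite dimensions, and CM-types of much smaller rank in special dimensions such as powers of $2$. To our knowledge, no asymptotic formula for $B(g)$ was known on any set of positive density.

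The upper bound in Theorem \ref{introthm} comes from an elementary construction.

\begin{proposition}[=Proposition \ref{upper}]
Let $g=P\ell a q_1\cdots q_s$ be a product of primes, where $P$ is odd and $a\geq s+2$. Put $c=2$ if $\ell\mid P-1$, and $c=\ell-1$ otherwise. Then
$$B(g)\leq cP+\ell a(1+q_1+\dots+q_s)+1.$$
\end{proposition}

For example, $B(10010P)\leq 2P+321$ for every odd prime $P$. The construction combines two known devices. One is the addressing function from the theory of Boolean functions (see \cite{nisanszegedy}), which depends on many variables although it has low degree. The other is the carry function for addition modulo $P$, familiar from the CM-types of Fermat curves \cite{koblitzrohrlich}.

The lower bound is the harder part. It holds under explicit conditions on the divisors of $g$, listed in Definition \ref{generic}. Let $G$ be the finite group generated by the Galois action, the Weyl group and duality on the weights of $\MT(A)$. If the rank is too small, then the fact that the Hodge cocharacter has only two weights forces $G$ to act faithfully on the part of the cocharacter space that is moved by its elements of order $P(g)$. This is Proposition \ref{faithful}. That part is too small to accommodate a second large prime factor of $g$, by Proposition \ref{linear}. In Section \ref{densitysection} we show that the conditions on $g$ hold almost always.

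Theorem \ref{introthm} does not determine $B(g)$ for every $g$. Some exceptional set is unavoidable, as the case of prime $g$ shows. We leave the following open.

\begin{question}
For a fixed integer $m>1$, what is the asymptotic behaviour of $B(mP)$ as the prime $P$ tends to infinity?
\end{question}

\noindent\textbf{Notations and Conventions}
\begin{enumerate}
\item The rank of a reductive group is the dimension of a maximal torus.
\item If a finite group $H$ acts on a $\Q$-vector space $W$, then $[W,H]$ is the span of the vectors $\sigma w-w$. Thus $W=W^H\oplus[W,H]$.
\item We write $\Cent(H)$ for the centre, $\Cent_H(L)$ for a centralizer, $\mathrm{N}_H(L)$ for a normalizer and $O_q(H)$ for the largest normal $q$-subgroup. The alternating and symmetric groups of degree $d$ are $\Alt_d$ and $\Sym_d$.
\item Whenever $P(g)$ is odd we have $2\leq c(g)\leq p(g)$.
\end{enumerate}

\section{Preliminaries}
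\subsection{Mumford-Tate Groups and Sign Systems}
In this section we translate the problem into the language of finite groups. The translation is standard for CM abelian varieties. In general we follow Orr \cite{orr}.

\begin{definition}
A \textit{sign system of degree $n$} is a triple $(G,X,f)$ such that
\begin{enumerate}
\item $G$ is a transitive group of permutations of a set $X$ with $2n$ elements,
\item $f:X\to\{\pm1\}$ is a function, and $G$ contains a central involution $\iota$ with $f\circ\iota=-f$,
\item the $G$-translates of $f$ separate the points of $X$.
\end{enumerate}
The span $M\subset\Q^X$ of the $G$-translates of $f$ is called its \textit{module}.
\end{definition}

By the third condition, $G$ acts faithfully on $M$.

\begin{lemma}\label{realize}
Let $E$ be a Galois CM-field of degree $2g$ with Galois group $G$, and let $G$ act on $X=G$ by left multiplication. Suppose $(G,X,f)$ is a sign system in which $\iota$ is complex conjugation. Then $B(g)\leq 1+\dim M$.
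\end{lemma}
\begin{proof}
The set $\Phi=f^{-1}(1)$ is a CM-type on $E$. The separation condition says that $\Phi$ is primitive, so an abelian variety $A$ of type $(E,\Phi)$ is simple (see \cite[Chapter I]{milne}). The dimension of $\MT(A)$ is the dimension of the span of the translates of the indicator function of $\Phi$ (see \cite{ribet80}). This span is $\Q\cdot 1\oplus M$.
\end{proof}

\begin{lemma}\label{translate}
Let $A$ be a simple complex abelian variety of dimension $g$. Then there is a sign system with $\operatorname{rank}\MT(A)=1+\dim M$, whose degree $n$ divides $g$ and is divisible by every odd prime factor of $g$.
\end{lemma}
\begin{proof}
Let $V=\mathrm{H}_1(A,\Q)$. Let $T$ be a maximal torus of $\MT(A)$ defined over $\Q$, and let $X$ be the set of weights of $T$ on $V_{\overline{\Q}}$. Let $e^2$ be the dimension of the division algebra $\mathrm{End}(A)\otimes\Q$ over its centre. Then $e^2\mid 2g$. The irreducible constituents of $V_{\overline{\Q}}$ are Galois conjugate, and each occurs $e$ times. They are minuscule (see \cite[Section 1.3]{deligne} and \cite[Section 3]{serre}), i.e. the weights of each constituent form one Weyl orbit and have multiplicity one. Hence $|X|=2g/e$, and the group $G_0$ generated by the Weyl group and the Galois action is transitive on $X$.

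Let $\mu$ be a conjugate of the Hodge cocharacter that factors through $T$, normalized to have weights $0$ and $1$. Let $\nu$ be the multiplier character of a polarization. It is fixed by $G_0$, and $\langle\nu,\mu\rangle=1$. So $\iota(x)=\nu-x$ is an involution of $X$ commuting with $G_0$, and the function $f(x)=2\langle x,\mu\rangle-1$ satisfies $f\circ\iota=-f$. In particular $|X|$ is even, so $n=g/e$ is an integer. Since $e^2\mid 2g$, every odd prime factor of $g$ divides $n$. We take $G=\langle G_0,\iota\rangle$.

A subspace of $X_*(T)_{\Q}$ stable under the Weyl group is the sum of a central subspace and the coroot spaces of some simple factors. Hence the span of $G_0\mu$ is the cocharacter space of a maximal torus in a connected normal subgroup of $\MT(A)$, and this subgroup is defined over $\Q$. It contains the Hodge cocharacter, so it equals $\MT(A)$. Therefore $G_0\mu$ spans $X_*(T)_{\Q}$, and the translates of $f$ separate the points of $X$. Finally, $X_*(T)_{\Q}$ embeds in $\Q^X$. Since $T$ contains the homotheties, the image is $\Q\cdot1\oplus M$.
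\end{proof}

\subsection{Finite Groups}
In this section we collect the group theory that will be needed. Let $G$ be a transitive permutation group on $X$. Choose a maximal chain of subgroups $G_x=H_0<H_1<\dots<H_m=G$. The image of $H_i$ acting on $H_i/H_{i-1}$ is a primitive group, which we call a \textit{primitive component} of $G$. Its order divides $|G|$. The product of the degrees of the primitive components is $|X|$.

\begin{lemma}\label{factors}
\begin{enumerate}
\item If $G\subset G_1\times\dots\times G_m$ surjects onto each factor, then every composition factor of $G$ is a composition factor of some $G_i$.
\item Every composition factor of a transitive permutation group is a composition factor of one of its primitive components.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first statement, let $K_i$ be the kernel of the first $i$ projections. Then $K_{i-1}/K_i$ is isomorphic to a normal subgroup of $G_i$. For the second, let $K$ be the kernel of the action on $G/H_{m-1}$. On each block, $K$ induces a normal subgroup of the group induced by the stabilizer of that block. We conclude by the first statement and induction on $m$.
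\end{proof}

The classification of finite simple groups enters only through the next two statements.

\begin{theorem}\label{cfsg}
\begin{enumerate}
\item\label{primedegree} \textup{(\cite[Sections 3.5 and 7.7]{dixonmortimer})} Let $P>23$ be a prime which is not of the form $(s^j-1)/(s-1)$ with $s$ a prime power. Then a transitive group of degree $P$ either contains $\Alt_P$ or is conjugate to a subgroup of $\mathrm{AGL}_1(\F_P)$.
\item\label{maroti} \textup{(Mar\'oti \cite{maroti})} A primitive group of degree $d$ which does not contain $\Alt_d$ has order less than $50\,d^{\sqrt d}$.
\item\label{cnt} \textup{(Cameron-Neumann-Teague \cite{cnt})} Let $\mathcal{E}$ be the set of $d$ for which there is a primitive group of degree $d$ other than $\Alt_d$ and $\Sym_d$. Then $|\mathcal{E}\cap[1,x]|=2\pi(x)+O(\sqrt x)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{out}
Let $T$ be a nonabelian finite simple group. If a prime $P\geq5$ divides $|\mathrm{Out}(T)|$, then $|T|$ has a prime factor larger than $P$.
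\end{lemma}
\begin{proof}
By the tables in \cite{atlas}, $T$ is of Lie type over a field $\F_s$, say of characteristic $q$. Moreover, either $P$ divides $[\F_s:\F_q]$, or $T$ is $\mathrm{PSL}_m(s)$ or $\mathrm{PSU}_m(s)$ with $P\mid m$. In these three cases the order of the simply connected cover of $T$ is divisible by $q^P-1$, $s^P-1$ and $s^P+1$ respectively. By Zsigmondy's theorem it has a prime factor congruent to $1$ modulo $P$. The orders of a quasisimple group and of its simple quotient have the same prime factors, so this prime divides $|T|$.
\end{proof}

We also use two classical facts. The generalized Fitting subgroup $F^*(H)$ of a finite group $H$ is the central product of the subgroups $O_q(H)$ and the subnormal quasisimple subgroups of $H$, and it contains its own centralizer \cite[Section 31]{aschbacher}. Every finite $q$-group has a \textit{critical subgroup}. This is a characteristic subgroup $R$ such that $R/\Cent(R)$ is elementary abelian and every nontrivial automorphism of order prime to $q$ acts nontrivially on $R$ \cite[Theorem 5.3.11]{gorenstein}.

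\section{CM Abelian Varieties with Small Mumford-Tate Groups}
In this section we prove the upper bound.

\begin{proposition}\label{upper}
Let $g=P\ell a q_1\cdots q_s$ be a product of primes, where $P$ is odd and $a\geq s+2$. Put $c=2$ if $\ell\mid P-1$, and $c=\ell-1$ otherwise. Then
$$B(g)\leq cP+\ell a(1+q_1+\dots+q_s)+1.$$
\end{proposition}

\begin{setup}\label{uppersetup}
Let $D=\Z/a\times\Z/q_1\times\dots\times\Z/q_s$, with elements $z=(t,z_1,\dots,z_s)$. Define the addressing function $u:D\to\{0,1\}$ by
$$u(z)=1\iff t=0,\ \text{ or }\ 1\leq t\leq s\text{ and }z_t=0.$$
No nonzero translation preserves $u$. Indeed, the support of $u$ projects onto the proper nonempty subset $\{0,\dots,s\}$ of $\Z/a$. So a translation preserving $u$ has first coordinate zero. Restricting to $t=i$ then shows that its coordinate $z_i$ is zero.

Next we define a group $J=\F_P\rtimes Y$, where $Y$ is cyclic of order $\ell$, and a function $\phi:J\to\{0,1\}$. Elements of $J$ are written $(b,y)$.
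\begin{enumerate}
\item Suppose $\ell\mid P-1$. Let $Y\subset\F_P^\times$ be the subgroup of order $\ell$, and let $(b,y)$ be the affine map $\xi\mapsto y\xi+b$. Writing $[\xi]\in\{0,\dots,P-1\}$ for the least residue, we take the carry function
$$\phi(b,y)=\frac{[b]+[y-1]-[b+y-1]}{P}.$$
\item Suppose $\ell\nmid P-1$, so that $\ell\geq3$. Let $Y=\Z/\ell$ and $J=\F_P\times Y$. We set $\phi(b,y)=1$ if $y=1$ and $b=0$, or if $y=2$ and $b\neq0$. Otherwise we set $\phi(b,y)=0$.
\end{enumerate}
Let $\delta$ be the indicator function of the neutral element of $Y$. In both cases $\phi(b,y)=0$ when $y$ is neutral. Moreover, the set $Y'$ of those $y$ for which $\phi(\cdot,y)$ is nonconstant is a proper nonempty subset of $Y$. On $G=\{\pm1\}\times J\times D$ we can therefore define the $\{\pm1\}$-valued function
$$f(\epsilon,b,y,z)=\epsilon\,\bigl(1-2\phi(b,y)-2\delta(y)u(z)\bigr).$$
\end{setup}

\begin{lemma}\label{upperlemma}
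In Setup \ref{uppersetup}, the triple $(G,G,f)$ is a sign system of degree $g$, where $\iota$ is the generator of the factor $\{\pm1\}$. Its module satisfies $\dim M\leq cP+\ell a(1+q_1+\dots+q_s)$.
\end{lemma}
\begin{proof}
The left translates of $f$ separate points if and only if no nontrivial right translation preserves $f$. Suppose right translation by $(\epsilon',b',y',z')$ preserves $f$. The function $f$ depends on $b$ exactly when $y\in Y'$. So $y'$ stabilizes $Y'$, and $y'$ is neutral because $Y$ has prime order. Now fix $y\in Y'$. Then $f$ is independent of $z$, and its sum over $b\in\F_P$ is odd, hence nonzero. This forces $\epsilon'=1$. A nonconstant function on $\F_P$ has no nonzero period, so $b'=0$. Taking $y$ neutral shows that translation by $z'$ preserves $u$, so $z'=0$.

Let $\mathcal{V}$ be the space of functions on $J\times D$ of the form $\psi_0(y,t)+\sum_i\psi_i(y,t,z_i)$. It is stable under left translation and has dimension at most $\ell a(1+\sum_i q_i)$. It contains $\delta u$ and all functions of $y$. It remains to place $\phi$, modulo $\mathcal{V}$, in a translation stable space of dimension at most $cP$.

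In the first case, the affine map $\sigma=(b,y)$ satisfies $b=\sigma(0)$ and $b+y=\sigma(1)$. So we take the space of functions $\psi(\sigma(0))+\psi'(\sigma(1))$, which has dimension at most $2P$. In the second case we take the space of functions $\psi(b,y)$ with $\sum_y\psi(b,y)=0$ for all $b$. It has dimension $(\ell-1)P$ and contains $\phi-1/\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Choose a totally real abelian number field $k$ with Galois group $Y\times D$. Every finite split embedding problem with abelian kernel over a number field has a proper solution \cite[Section 16.4]{friedjarden}. So $k$ is contained in a Galois extension $K/\Q$ with group $J\times D$. Since $K/k$ is Galois of odd degree $P$, the field $K$ is totally real. Hence $K(\sqrt{-1})$ is a Galois CM-field with group $G$ and complex conjugation $\iota$. We conclude by Lemma \ref{realize} and Lemma \ref{upperlemma}.
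\end{proof}

\section{Lower Bound for Ranks of Mumford-Tate Groups}
In this section we prove the lower bound for dimensions satisfying the following conditions.

\begin{definition}\label{generic}
Let $C\geq2$ be an integer. An integer $g$ with largest prime factor $P$ is called \textit{$C$-generic} if
\begin{enumerate}[label=(G\arabic*)]
\item $p(g)\leq C$;
\item $g$ has a prime factor $Q>C+1$ which does not divide $P(P-1)$;
\item every divisor of $g$ in the interval $[P-1,CP]$ is a multiple of $P$;
\item no divisor $d>P$ of $g$ lies in the set $\mathcal{E}$ of Theorem \ref{cfsg};
\item $P\nmid q^i-1$ whenever $q<P$ is a prime and $1<q^i\leq C^2P^2$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{lower}
If $g$ is $C$-generic and $P=P(g)$ is sufficiently large in terms of $C$, then $$b(g)\geq c(g)(P-1)+1.$$
\end{theorem}

Throughout the section we assume that $P$ is sufficiently large in terms of $C$.

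\subsection{Rational Linear Groups of Order Divisible by a Large Prime}
We call a finite group \textit{$P$-admissible} if each of its composition factors is $\Z/P$, or $\Alt_P$, or has order divisible only by primes less than $P$. The order of such a group has no prime factor larger than $P$.

\begin{proposition}\label{linear}
Suppose $P$ satisfies \textup{(G5)}, and let $Q>C+1$ be a prime not dividing $P(P-1)$. Let $U$ be a $\Q$-vector space of dimension at most $C(P-1)$. Let $\Gamma\subset\GL(U)$ be a finite irreducible $P$-admissible group of order divisible by $P$. Then every composition factor of $\Gamma$ of order divisible by $Q$ is isomorphic to $\Alt_P$.
\end{proposition}
\begin{proof}
Choose a decomposition $U=U_1\oplus\dots\oplus U_t$ into nonzero subspaces permuted by $\Gamma$, with $t$ maximal. Let $\Pi$ be the transitive group induced on the summands. Let $H\subset\GL(U_1)$ be the image of the kernel of $\Gamma\to\Pi$. By Lemma \ref{factors}, the isomorphism types of composition factors of $\Gamma$ are those of $\Pi$ together with those of $H$.

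\medskip\noindent\textbf{Case 1: $P$ divides $|\Pi|$.} Then $\Pi$ has a composition factor $\Z/P$ or $\Alt_P$. By Lemma \ref{factors}, it is a composition factor of a primitive component $\Delta$ of $\Pi$. The degree $d$ of $\Delta$ satisfies $P\leq d\leq t<CP$. Hence all other primitive components have degree less than $C$, and $\dim U_1<C$. As $Q-1>C$, those components and $H$ have order prime to $Q$. So it suffices to consider the composition factors of $\Delta$.

If $\Delta$ contains $\Alt_d$, then $d=P$ and we are done. Otherwise Theorem \ref{cfsg}(\ref{maroti}) gives $|\Delta|<2^P$, so the composition factor in question is $\Z/P$. Write the socle of $\Delta$ as $T^j$ with $T$ simple. Then $j<P$. If $T$ is nonabelian, then $\Delta/T^j$ embeds in $\mathrm{Out}(T)\wr\Sym_j$. So $P$ divides $|\mathrm{Out}(T)|$, which is impossible by Lemma \ref{out} and admissibility. Hence $\Delta\subset\mathrm{AGL}_j(\F_q)$ with $d=q^j$ for a prime $q\leq P$. If $q<P$, then $P$ divides $|\GL_j(\F_q)|$, contradicting (G5). Therefore $d=P$ and $|\Delta|$ divides $P(P-1)$, which is prime to $Q$.

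\medskip\noindent\textbf{Case 2: $P$ does not divide $|\Pi|$.} Then $P$ divides $|H|$. So $\dim U_1\geq P-1$ and $t\leq C<Q$, and it suffices to consider the composition factors of $H$.

Let $L$ be a characteristic subgroup of $H$. The stabilizer of $U_1$ in $\Gamma$ permutes the $L$-isotypic components of $U_1$. By the maximality of $t$, there is only one of them. Thus $L$ acts faithfully on every nonzero $L$-submodule of $U_1$. The complex irreducible constituents of $U_1$ under $L$ are Galois conjugate, so they are faithful as well. In particular $L$ is cyclic if it is abelian. We also have
\begin{equation}\label{centralizer}
P\text{ divides }|L|\ \Longrightarrow\ Q\text{ does not divide }|\Cent_H(L)|.
\end{equation}
Indeed, let $\tau\in\Cent_H(L)$ have order $Q$ and let $\sigma\in L$ have order $P$. Then $\sigma$ acts nontrivially on the nonzero $L$-submodule $[U_1,\langle\tau\rangle]$. So $\sigma\tau$ has an eigenvalue of order $PQ$. This gives $\dim U_1\geq(P-1)(Q-1)>C(P-1)$, which is false.

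We now examine $F^*(H)$. The product of the subnormal quasisimple subgroups of $H$ is characteristic. It therefore has a faithful irreducible complex representation of degree less than $CP$, which is a tensor product of faithful representations of these subgroups. In particular there are fewer than $P$ of them.
\begin{enumerate}[label=(\alph*)]
\item Suppose $O_P(H)\neq1$. Its centre is cyclic, so it contains a characteristic subgroup $L$ of order $P$. The index of $\Cent_H(L)$ in $H$ divides $P-1$. By (\ref{centralizer}), the order of $H$ is prime to $Q$.

\item Suppose some subnormal quasisimple subgroup $L$ has order divisible by $P$. Then $L/\Cent(L)\cong\Alt_P$ by admissibility. An element of order $P$ in $L$ is conjugate to $(P-1)/2$ of its powers. So a faithful representation of $L$ has degree at least $(P-1)/2$. Since $(P-1)^2/4>CP$, there is only one such $L$, and it is characteristic. The subgroup $L\,\Cent_H(L)$ has index at most $|\mathrm{Out}(\Alt_P)|=2$ in $H$. The conclusion now follows from (\ref{centralizer}).

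\item In the remaining case $|F^*(H)|$ is prime to $P$, and we derive a contradiction. Let $\sigma\in H$ have order $P$. It normalizes each subnormal quasisimple subgroup, since there are fewer than $P$ of them. By Lemma \ref{out} their automorphism groups have order prime to $P$, so $\sigma$ centralizes them. But $\sigma$ does not centralize $F^*(H)$. Hence it acts nontrivially on $O_q(H)$ for some prime $q<P$, and so on a critical subgroup $R$ of $O_q(H)$. The group $\Cent(R)$ is cyclic and $P\nmid q(q-1)$, so $\sigma$ centralizes $\Cent(R)$. As the action is coprime, $\sigma$ acts nontrivially on the $\F_q$-vector space $R/\Cent(R)$. Now $R$ has nilpotency class at most two, so its faithful irreducible representations have degree $|R/\Cent(R)|^{1/2}$. Therefore $|R/\Cent(R)|\leq C^2P^2$. Thus $P\mid q^i-1$ for some $i$ with $1<q^i\leq C^2P^2$, contradicting (G5).\qedhere
\end{enumerate}
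\end{proof}

\subsection{Faithfulness of the Action}
\begin{setup}\label{lowersetup}
Let $g$ be $C$-generic, with $P$ and $Q$ as in Definition \ref{generic}. Suppose that Theorem \ref{lower} fails for $g$. By Lemma \ref{translate} there is a sign system $(G,X,f)$ of degree $n$ with
$$PQ\mid n,\qquad n\mid g,\qquad \dim M<c(g)(P-1)\leq C(P-1).$$
Let $S$ be a Sylow $P$-subgroup of $G$. It is nontrivial because $P\mid n$. Let $N$ be the normal subgroup generated by the conjugates of $S$, and put $U=[M,N]$. Then $M=M^N\oplus U$ as $G$-modules, and $U\neq0$.
\end{setup}

\begin{lemma}\label{sylow}
In Setup \ref{lowersetup} the following statements hold.
\begin{enumerate}
\item The module $[M,S]$ is a sum of $k$ irreducible $S$-modules, where $1\leq k\leq c(g)-1$. Each has dimension $P-1$, and $S$ acts on it through a group of order $P$. In particular $|S|\leq P^k$.
\item Every $N$-submodule $W$ of $U$ is generated by $[W,S]$.
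\end{enumerate}
\end{lemma}
\begin{proof}
Let $I$ be a nontrivial irreducible $S$-submodule of $M$, and let $\overline S$ be the image of $S$ in $\GL(I)$. A central element of order $P$ in $\overline S$ makes $I$ a $\Q(\zeta_P)$-vector space of dimension less than $P$. The complex constituents of $I$ thus have degree less than $P$, hence degree one. So $\overline S$ is abelian, and it is cyclic because $I$ is faithful and irreducible. Since $\dim I<P(P-1)$, its order is $P$. The first statement follows, because $S$ acts faithfully on $[M,S]$.

All Sylow $P$-subgroups of $G$ lie in $N$ and are conjugate in $N$. So $N$ is generated by the $N$-conjugates of $S$. It therefore acts trivially on the quotient of $W$ by the submodule generated by $[W,S]$. As $W^N=0$, this quotient is zero.
\end{proof}

The next lemma explains the shape of the constant $c(g)$.

\begin{lemma}\label{orbits}
A nonzero element of $U$ does not vanish identically on any $N$-orbit in $X$.
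\end{lemma}
\begin{proof}
For $x\in X$, let $W_x$ be the $N$-submodule of functions in $U$ that vanish on $Nx$. We have $\sigma W_x=W_{\sigma x}$ for $\sigma\in G$, and $W_{\iota x}=W_x$. So the number $m$ of distinct submodules $W_x$ divides $n$. Their intersection is zero, so it suffices to show that $m=1$.

If $k=1$, then $U$ is an irreducible $N$-module by Lemma \ref{sylow}. Each $W_x$ is then $0$ or $U$, and $m=1$.

Suppose $k\geq2$. Then $c(g)\geq3$, so $\gcd(g,P-1)=1$ and $k\leq p(g)-2$. Assume that a prime $\ell$ divides $m$. Then
$$\ell\nmid P-1\qquad\text{and}\qquad k<\ell-1.$$
The group $N$ fixes each $W_x$, and $G/N$ has order prime to $P$, so $\ell\neq P$. By the Frattini argument $G=N\cdot\mathrm{N}_G(S)$, so $\mathrm{N}_G(S)$ permutes the $W_x$ transitively. Hence some $\tau\in\mathrm{N}_G(S)$ of $\ell$-power order moves some $W_x$.

The element $\tau$ permutes the $S$-isotypic components of $[M,S]$. There are at most $k<\ell$ of them, so it preserves each one. On such a component $S$ acts through a group of order $P$. This group is normalized by $\tau$, and hence centralized, since $\ell\nmid P-1$. So $\tau$ acts linearly on a $\Q(\zeta_P)$-vector space of dimension at most
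$$k<\ell-1=[\Q(\zeta_{P\ell}):\Q(\zeta_P)].$$
It follows that $\tau$ acts trivially on $[M,S]$. In particular it fixes $[W_x,S]$. Since $\tau$ normalizes $N$, it preserves $W_x$ by Lemma \ref{sylow}. This is a contradiction.
\end{proof}

\begin{proposition}\label{faithful}
In Setup \ref{lowersetup}, the group $G$ acts faithfully on $U$.
\end{proposition}
\begin{proof}
Let $f'$ be a translate of $f$. It generates $M$, so its projection to $U$ is nonzero. On each $N$-orbit this projection has mean zero, and by Lemma \ref{orbits} it does not vanish identically there. So $f'$ takes both values $1$ and $-1$ on every $N$-orbit.

Suppose $\sigma\in G$ acts trivially on $U$. Then $\sigma f'-f'$ lies in $M^N$, so it is constant on each $N$-orbit. Both $\sigma f'$ and $f'$ have maximum $1$ on that orbit, so the constant is zero. Thus $\sigma$ fixes every translate of $f$, and $\sigma=1$.
\end{proof}

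\subsection{Proof of Theorem \ref{lower}}
It remains to compare the linear action on $U$ with the permutation action on $X$.

\begin{lemma}\label{permutation}
In Setup \ref{lowersetup}, the group $G$ is $P$-admissible. Moreover, it has a composition factor of order divisible by $Q$ which is not isomorphic to $\Alt_P$.
\end{lemma}
\begin{proof}
Fix $x\in X$, and let $H=\langle G_x,\iota\rangle$. It has index $n$ in $G$. Form the primitive components of $G$ using a chain that passes through $H$. Their degrees are $2$ or divisors of $g$. By Lemma \ref{factors} it suffices to show that each component is $P$-admissible.

This is clear if the degree $d$ is less than $P$. If $d=P$ it follows from Theorem \ref{cfsg}(\ref{primedegree}), because an equality $P=(s^j-1)/(s-1)$ would give $s<P$ and $s^j\leq P^2$, contradicting (G5). Suppose $d>P$. By (G4) the component contains $\Alt_d$, so $P^{\lfloor d/P\rfloor}$ divides $|G|$. Lemma \ref{sylow} then gives $d<c(g)P\leq CP$. By (G3) we get $d=eP$ with $e\mid g$ and $1<e<c(g)\leq p(g)$. This is impossible, and the first statement follows.

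Let $G=G_0>G_1>\dots>G_m=1$ be a composition series. Then
$$n=\prod_{i}\,[G_i:(H\cap G_i)G_{i+1}].$$
Since $Q\mid n$, some composition factor has a subgroup $J$ whose index divides $g$ and is divisible by $Q$. Suppose this factor is $\Alt_P$. Let $J_1$ be a maximal subgroup of $\Alt_P$ containing $J$. Its index is at least $P$, divides $g$, and is the degree of a faithful primitive action of $\Alt_P$. By (G4) the index is $P$, so $J_1\cong\Alt_{P-1}$. Since $Q\neq P$, we have $J\neq J_1$. Now take a maximal subgroup of $J_1$ containing $J$. Its index divides $g$, is at least $P-1$, and is prime to $P$. By (G4) it equals $P-1$. This contradicts (G3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Assume that we are in Setup \ref{lowersetup}. Decompose $U$ into irreducible $G$-modules, and let $\Gamma_1,\dots,\Gamma_m$ be the images of $G$ on the summands. They are $P$-admissible by Lemma \ref{permutation}. Their orders are divisible by $P$, since $N$ acts nontrivially on each summand. By Proposition \ref{faithful}, $G$ embeds in $\Gamma_1\times\dots\times\Gamma_m$. So by Lemma \ref{factors} and Proposition \ref{linear}, every composition factor of $G$ of order divisible by $Q$ is $\Alt_P$. This contradicts Lemma \ref{permutation}.
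\end{proof}

\section{Mumford-Tate Groups in Almost All Dimensions}\label{densitysection}
In this section we show that the bounds of the two previous sections apply to almost all $g$. We use the theorems of Mertens, Hardy-Ramanujan, Tur\'an-Kubilius and Dickman, for which we refer to \cite{tenenbaum}. We also use that the number of prime factors of $q+1$, as $q$ runs over the primes, has normal order $\log\log q$ \cite{halberstam}.

\subsection{Density of Generic Dimensions}
\begin{lemma}\label{density}
Fix $C$ and put $\Lambda=\exp(\sqrt{\log x})$. As $x\to\infty$, all but $o(x)$ of the integers $g\leq x$ have the following properties, where $P=P(g)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P>\Lambda^3$, and every prime factor of $g/P$ is at most $P/\Lambda^3$.
\item $g$ has a prime factor in the interval $((\log x)^2,\Lambda]$.
\item Every prime factor of $\gcd(g,P-1)$ is at most $(\log x)^2$.
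\item Conditions \textup{(G3)}, \textup{(G4)} and \textup{(G5)} hold.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $0<\eta<1/4$. We discard the $(\rho(1/\eta)+o(1))x$ integers with $P<x^\eta$. We will show that at most $O(\eta x)+o(x)$ of the others fail, with an absolute implied constant. Letting $\eta\to0$ then proves the lemma. Note that the sum of $1/q$ over primes $q\in[x^{\eta/2},x]$ is bounded in terms of $\eta$.

If (a) fails, then $PP'\mid g$ for a prime $P'\in(P/\Lambda^3,P]$. By Mertens' theorem, the sum of $1/P'$ over this range is $O_\eta(1/\sqrt{\log x})$. So there are $o(x)$ such $g$. Property (b) follows from the Tur\'an-Kubilius inequality, because the sum of the reciprocals of the primes in that interval tends to infinity. If (c) fails, then $\ell P\mid g$ for a prime $\ell>(\log x)^2$ with $P\equiv1\pmod\ell$. The number of such $g$ is at most
$$x\sum_{\ell>(\log x)^2}\frac1\ell\sum_{j\leq x}\frac1{j\ell}=O\Bigl(\frac{x}{\log x}\Bigr).$$

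If a prime $P>3$ violates (G5), then $i\geq3$ in that condition. There are $O_C(y^{2/3})$ prime powers $q^i\leq C^2y^2$ with $i\geq3$, and each $q^i-1$ has $O_C(\log y)$ prime factors. So the primes violating (G5) have a convergent sum of reciprocals. Only $o(x)$ integers $g\leq x$ are divisible by such a prime $P\geq x^\eta$.

The set $\mathcal{E}$ contains $q$ and $q+1$ for every prime $q\geq5$, because of the groups $\Z/q$ and $\mathrm{PSL}_2(q)$. By Theorem \ref{cfsg}(\ref{cnt}), its other elements have counting function $O(\sqrt x)$, and hence a convergent sum of reciprocals. They cause $o(x)$ failures of (G4). A divisor $d>P$ of $g$ is not prime. So two kinds of failure remain:
\begin{enumerate}[label=(\roman*)]
\item $g=dm$, where $d=q+1$ and $q\geq x^\eta$ is prime;
\item $g=Pdm$, where $P-1\leq d\leq CP$.
\end{enumerate}
In (ii) we have $P\leq\sqrt x+1$. By Mertens' theorem, the range $q>x^{1-\eta}$ in (i) and the range $P>x^{1/2-\eta}$ in (ii) account for $O(\eta x)+o(x)$ integers. We discard them.

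Let $\Omega$ count prime factors with multiplicity, and call an integer $w$ \textit{poor} if $\Omega(w)\leq\frac23\log\log x$. By the Hardy-Ramanujan theorem we may assume that $\Omega(g)\leq\frac43\log\log x$. Then in both cases $d$ or $m$ is poor. Uniformly for $x^{\eta/2}\leq y\leq x$, there are $o(y)$ poor integers up to $y$, and $o(\pi(y))$ primes $q\leq y$ with $q+1$ poor.

In case (i), partial summation shows that the relevant primes $q$ with $q+1$ poor have sum of reciprocals $o(1)$. For each of the other $q$ there are $o(x/q)$ poor values of $m$. The total is $o(x)$. In case (ii), fix $P$. The sum of $1/d$ over $[P-1,CP]$ is $O_C(1)$, and the poor $d$ contribute $o(1)$ to it. For each $d$ there are $o(x/(Pd))$ poor values of $m$. So this $P$ accounts for $o(x/P)$ integers, uniformly in $P$. The total is again $o(x)$.
\end{proof}

\subsection{Proof of the Main Theorem}
\begin{theorem}\label{mainthm}
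For all $g$ outside a set of natural density zero, we have
$$c(g)\,(P(g)-1)+1\ \leq\ b(g)\ \leq\ B(g)\ \leq\ \bigl(c(g)+e^{-\sqrt{\log g}}\bigr)P(g).$$
\end{theorem}
\begin{proof}
The middle inequality holds because the Mumford-Tate group of a CM abelian variety is a torus. Fix $C$ and let $x$ be large. Let $g\leq x$ satisfy $p(g)\leq C$ and the properties in Lemma \ref{density}. Write $P=P(g)$, and let $a$ be a prime factor of $g$ given by (b). By (a) and (c), condition (G2) holds with $Q=a$. So $g$ is $C$-generic, and Theorem \ref{lower} gives the first inequality.

Let $\ell$ be a prime factor of $\gcd(g,P-1)$ if there is one, and let $\ell=p(g)$ otherwise. Then $\ell\leq(\log x)^2<a\leq\Lambda<P$. So we can write $g=P\ell aq_1\cdots q_s$ with primes $q_i\leq P/\Lambda^3$ and $s\leq\log_2x\leq a-2$. Proposition \ref{upper} applies with $c=c(g)$ and gives
$$B(g)-c(g)P\ \leq\ (\log x)^2\,\Lambda\,(s+2)\,\frac{P}{\Lambda^3}\ \leq\ \frac P\Lambda\ \leq\ Pe^{-\sqrt{\log g}}.$$
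Therefore the set of $g$ for which the inequalities fail has upper density at most $\prod_{q\leq C}(1-1/q)$, the product being over primes. This tends to zero as $C\to\infty$.
\end{proof}

\begin{corollary}\label{dickman}
For every real $u\geq1$, the set of $g$ with $B(g)\leq g^{1/u}$ has natural density $\rho(u)$.
\end{corollary}
\begin{proof}
Almost all $g$ satisfy $p(g)+1\leq\log g$. So Theorem \ref{mainthm} gives $P(g)\leq B(g)\leq P(g)\log g$ for almost all $g$. The claim follows from Dickman's theorem and the continuity of $\rho$.
\end{proof}

\end{document}
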